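# Minimax rates for the diffusivity of the stochastic heat equation under measurement noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stochastic heat equation with unknown, spatially varying diffusivity is observed up to time $T$ in white noise of level $\varepsilon$. We determine the minimax risk for estimating the diffusivity, up to constants, for all $T\ge1$ and $\varepsilon\le1$, every Hölder regularity $\alpha>0$ and every dimension. The rate changes form at $T=\varepsilon^{1-\alpha}$. Beyond this point an optimal estimator must resolve features finer than the scale on which the solution is visible, and we construct such an estimator. A logarithmic factor appears in dimension four, and from dimension six on the minimax risk is zero.

## 1. Introduction

Stochastic partial differential equations are used to model spatio-temporal data, for instance from microscopy, and such data carry measurement errors. The basic model on a bounded domain $\Lambda\subset\mathbb R^d$ is

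$$
dX_t=\nabla\cdot(\vartheta\nabla X_t)\,dt+dW_t,\qquad dY_t=X_t\,dt+\varepsilon\,dV_t,\qquad t\in[0,T],\tag{1.1}
$$

with independent cylindrical Brownian motions $W$ and $V$. Only $Y$ is observed, and the unknown is the diffusivity $\vartheta:\Lambda\to(0,\infty)$.

Without measurement error, the theory goes back to Huebner and Rozovskii (1995) for spectral observations and to Altmeyer and Reiß (2021) for local measurements. Model (1.1) was taken up by Pasemann and Reiß (2024). For fixed $T$ they average the data over cells of width $\sqrt\varepsilon$, use time-shifted averages as instruments, and combine the cells by locally linear regression. Under restrictions on smoothness and dimension, this yields the rate $\varepsilon^{(d+2)\alpha/(4\alpha+2d)}$ for $\alpha$-Hölder diffusivities. Pasemann and Reiß (2025) prove lower bounds jointly in $T$ and $\varepsilon$ and attain them in parametric problems. Their nonparametric lower bound has an elbow at $T=\varepsilon^{1-\alpha}$. (We describe these two papers from memory. No proof below depends on them.)

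To our knowledge, the minimax rate beyond the elbow has remained open. This region contains every regularity $\alpha<1$, and it contains the long-time asymptotics at a fixed noise level for every $\alpha$.

Our aim is to determine the rate in all cases. Theorem 6.2 shows that the minimax root mean squared error at an interior point has the order

$$
\psi(T,\varepsilon)=\begin{cases}
\big(\varepsilon^{(d+2)/2}/T\big)^{\alpha/(2\alpha+d)}, & T\le\varepsilon^{1-\alpha},\ d\le5,\\[3pt]
\big(\varepsilon^{(d+4)/2}/T\big)^{\alpha/(2\alpha+d+2)}, & T>\varepsilon^{1-\alpha},\ d\le3,\\[3pt]
\big(\varepsilon^{4}/(T\log(eT\varepsilon^{\alpha-1}))\big)^{\alpha/(2\alpha+6)}, & T>\varepsilon^{1-\alpha},\ d=4,\\[3pt]
\big(\varepsilon^{4}/T\big)^{\alpha/(2\alpha+6)}, & T>\varepsilon^{1-\alpha},\ d=5,
\end{cases}\tag{1.2}
$$

and that it vanishes for $d\ge6$. The main contribution is the upper bound, above all in the last three lines. The lower bound follows the approach of Pasemann and Reiß (2025), and we claim no priority for it in the cases they cover. We prove it in full because we need it for all $\alpha>0$ and all $d\le5$.

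The starting point is an idea from volatility estimation. Reiß (2011) cuts a noisy martingale into time blocks of length proportional to the noise level. On each block he tests it against a cosine with integral zero, whose antiderivative stays inside the block. These statistics form a simple experiment which is less informative than the original one but retains the optimal rate. We use the same statistics as instruments. Their empirical covariances with later observations estimate a function $u$ and its image $-\nabla\cdot(\vartheta\nabla u)$ without bias, and $u$ can be steered close to any prescribed shape.

The problem thus becomes one of recovering an elliptic coefficient from noisy solutions. Beyond the elbow, a local polynomial fit differentiates these solutions twice, which is too expensive for $d\le4$. We use $d+1$ solutions and a right inverse of the divergence to manage with one derivative.

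Section 2 fixes the model, and Section 3 introduces the block statistics. Sections 4 and 5 construct estimators for bandwidths above and below $\sqrt\varepsilon$. Section 6 gives the lower bound and the main theorem. Section 7 discusses the result, and Section 8 draws some consequences. The longer proofs are in the Appendix.

## 2. The observation model

Let $\Lambda\subset\mathbb R^d$ be open and bounded. We estimate $\vartheta$ at an interior point, taken to be $0$. Fix a closed ball $\mathbb B$ around $0$ with $2\mathbb B\subset\Lambda$.

For $\alpha>0$, the norm of $C^\alpha(\mathbb R^d)$ is the sum of the sup-norms of all derivatives of order less than $\alpha$ and the $(\alpha-\lceil\alpha\rceil+1)$-Hölder seminorms of those of order $\lceil\alpha\rceil-1$. For $R>1$ put

$$
\Theta=\{\vartheta:\ \|\vartheta\|_{C^\alpha}\le R,\ \vartheta\ge1/R\}.
$$

Let $A=A_\vartheta$ be the self-adjoint operator on $L^2(\Lambda)$ with form $\int\vartheta|\nabla u|^2$ on $H_0^1(\Lambda)$. Write $P_t=e^{-tA}$ and $(Sw)_t=\int_0^tP_{t-t'}w_{t'}\,dt'$.

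**Definition 2.1.** For $T\ge1$ and $\varepsilon\in(0,1]$, let $\mathcal E(T,\varepsilon)=(\mathbb P_\vartheta)_{\vartheta\in\Theta}$ be the experiment of observing

$$
Y(w)=W(S^*w)+\varepsilon V(w),\qquad w\in L^2([0,T]\times\Lambda),
$$

where $W$ and $V$ are independent Gaussian white noises on $[0,T]\times\Lambda$.

This is (1.1) with $X_0=0$ and Dirichlet boundary conditions, and it makes sense in every dimension. The signal is $W(S^*w)=\int\langle X_t,w_t\rangle\,dt$, where

$$
\operatorname{Cov}(\langle X_t,\varphi\rangle,\langle X_{t'},z\rangle)=\big\langle(2A)^{-1}(P_{|t-t'|}-P_{t+t'})z,\varphi\big\rangle.\tag{2.1}
$$

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants may depend on $d,\alpha,R,\Lambda$, the radius of $\mathbb B$ and fixed auxiliary choices. They never depend on $T,\varepsilon,\vartheta$ or the bandwidths. Unmarked norms of functions are $L^2$-norms. Throughout,

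$$
r=\sqrt\varepsilon,\qquad \gamma=\min(\alpha,1/2),\qquad s=\gamma/4,\qquad D=(-1,1)^d.
$$

We call $r$ the *resolution level*: at spatial frequencies above $1/r$, the measurement error dominates the signal.

For $d\le5$, the optimal variance at bandwidth $h$ will be of order $v(h)/T$, where

$$
v(h)=\begin{cases}
r^{d+2}h^{-d}, & h\ge r,\\
r^{d+4}h^{-d-2}, & h<r,\ d\le3,\\
r^8h^{-6}/\log(er/h), & h<r,\ d=4,\\
r^8h^{-6}, & h<r,\ d=5.
\end{cases}
$$

The function $v$ is continuous and decreasing, so there is a unique $h_*\in(0,1]$ with

$$
Th_*^{2\alpha}=v(h_*).\tag{2.2}
$$

We have $h_*\ge r$ exactly when $T\le\varepsilon^{1-\alpha}$, and $h_*^\alpha\asymp\psi(T,\varepsilon)$.

Only one regularity estimate for the semigroup is needed, however large $\alpha$ is. It is proved in Section A.2.

**Lemma 2.2.** *Let $t>0$, $\ell=\min(\sqrt t,1)$ and $f\in L^2(\Lambda)$. For distinct $x,x'\in\mathbb B$,*

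$$
|P_tf(x)|+\ell|\nabla P_tf(x)|+\ell^{1+\gamma}\frac{|\nabla P_tf(x)-\nabla P_tf(x')|}{|x-x'|^\gamma}\lesssim t^{-d/4}\|f\|.
$$

## 3. A less informative experiment

Choose a cell width $\rho\le\rho_0r$ and a block length $\tau=\kappa\rho^2$. The small constants $\kappa,\rho_0\in(0,1)$ are fixed below. We require $y+3\rho D\subset\mathbb B$ for all centres $y\in\frac12\mathbb B$. For a function $\varphi$ supported in $3D$, write $\varphi_{[y]}=\varphi((\cdot-y)/\rho)$.

In time we use the sine arches

$$
\Phi(t)=3\pi\sin(3\pi t)\mathbf 1_{[0,1/3]}(t),\qquad \Psi(t)=\tfrac12\Phi(t-2/3),
$$

with $\int\Phi=2$ and $\int\Psi=1$. Put $\Phi_j(t)=\Phi(t/\tau-j)$ and $\Psi_j(t)=\Psi(t/\tau-j)$ for $0\le j<J:=\lfloor T/\tau\rfloor$. Up to normalization, the derivatives $\Phi_j'$ are the block cosines of Reiß (2011).

Given a shape $z\in C_c^\infty(2D)$, define the instruments $U_{j,y}=-Y(\Phi_j'\otimes z_{[y]})$. For $F\in H_0^1(3D)^d$ and $\varphi\in H_0^1(3D)$, define the statistics

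$$
\begin{aligned}
\hat G_{z,y}(F)&=-\frac1{J\tau^2\rho^d}\sum_jU_{j,y}\,Y\big(\Psi_j\otimes(\nabla\cdot F)_{[y]}\big),\\
\hat f_{z,y}(\varphi)&=\frac{\rho^2}{J\tau^2\rho^d}\sum_jU_{j,y}\,Y\big(\Psi_j'\otimes\varphi_{[y]}\big).
\end{aligned}\tag{3.1}
$$

The two factors in each summand have disjoint time supports, so the measurement error does not affect the means.

**Proposition 3.1.** *Let $a=\vartheta(y+\rho\,\cdot)$. There is a deterministic function $u=u_{z,y}\in C^{1+\gamma}(3\bar D)$ such that*

$$
\mathbb E\,\hat G_{z,y}(F)=\int\nabla u\cdot F,\qquad \mathbb E\,\hat f_{z,y}(\varphi)=\int a\,\nabla u\cdot\nabla\varphi.\tag{3.2}
$$

*Given $z$ and $c_*>0$, for every sufficiently small $\kappa$ there is $\rho_0>0$ such that*

$$
\|\nabla u-\nabla z\|_{C^s(\bar D)}\le c_*\tag{3.3}
$$

*for all $\rho\le\rho_0$, $y\in\frac12\mathbb B$, $T\ge1$ and $\vartheta\in\Theta$.*

We shall use $d+2$ fixed shapes $z$. The requirements on $c_*$ in Sections 4 and 5 do not involve $\kappa$. We therefore fix first $c_*$, then $\kappa$, and then $\rho_0$.

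The noise level of the statistics (3.1) is

$$
\eta_\rho=r^4\rho^{-3}T^{-1/2}.
$$

**Proposition 3.2.** *Consider finitely many centres $y$ for which the $z_{[y]}$ have disjoint supports. For deterministic $F^y,\varphi^y$ put*

$$
Z_\rho=\sum_y\big(\hat G_{z,y}(F^y)+\hat f_{z,y}(\varphi^y)\big),\qquad \sigma_\rho^2=\eta_\rho^2\sum_y\big(\|F^y\|_{H^1}^2+\|\varphi^y\|^2\big).
$$

*(a) We have $\operatorname{Var}Z_\rho\lesssim\sigma_\rho^2$.*

*(b) Take one such statistic at each of $n$ distinct widths $\rho$ whose ratios are powers of two. Then $\operatorname{Var}(n^{-1}\sum_\rho Z_\rho)\lesssim n^{-1}\max_\rho\sigma_\rho^2$.*

The proofs are in Sections A.3 and A.4.

**Remark 3.3.** The identities (3.2) are exact. The approximation (3.3) is used only to invert certain linear maps, and it contributes no separate bias term. This is why we need no restriction on $\alpha$ and no relation between $T$ and $\varepsilon$.

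## 4. Estimation above the resolution level

When the bandwidth $h$ exceeds the cell width, we pool many cells in a local polynomial fit. This is a higher-order relative of the estimator of Pasemann and Reiß (2024).

Fix $z\in C_c^\infty(D)$ with $\|\nabla z\|=1$. Let $\mathcal Y=\{y\in2\rho\mathbb Z^d:|y|\le h\}$, and let $p(x)=((x/h)^\beta)_{|\beta|<\alpha}$ be the vector of scaled monomials. Define

$$
\hat\Gamma_{\beta\beta'}=\frac1{|\mathcal Y|}\sum_{y\in\mathcal Y}p_\beta(y)\,\hat G_{z,y}\big(p_{\beta'}(y+\rho\,\cdot)\nabla z\big),\qquad
\hat g_\beta=\frac1{|\mathcal Y|}\sum_{y\in\mathcal Y}p_\beta(y)\,\hat f_{z,y}(z).
$$

More generally, we may average $\hat\Gamma$ and $\hat g$ over the $n$ widths $\rho,\rho/2,\dots,2^{1-n}\rho$. Let $\hat\vartheta^{\rm pool}$ be the component $\beta=0$ of $\hat\Gamma^{-1}\hat g$, truncated to $[-2R,2R]$. Set it to zero if $\hat\Gamma$ is singular.

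**Proposition 4.1.** *There are $h_0,c_0\in(0,1)$ with the following property. If $h\le h_0$, $\rho\le\min(\rho_0r,c_0h)$, and either $n=1$ or $d\ge6$, then*

$$
\mathbb E\big(\hat\vartheta^{\rm pool}-\vartheta(0)\big)^2\lesssim h^{2\alpha}+\frac{r^8\rho^{d-6}}{nTh^d}.\tag{4.1}
$$

*Proof.* Choose $h_0$ smaller than the radius of $\frac12\mathbb B$. By (3.2), (3.3) and Riemann approximation, $\mathbb E\hat\Gamma$ differs by $O(c_*+c_0)$ from the Gram matrix of the monomials under the uniform law on the unit ball. For small $c_*$ and $c_0$, its inverse is therefore bounded.

Let $p^\top\mathbf t$ be the Taylor polynomial of $\vartheta$ at zero. Then $\mathbf t_0=\vartheta(0)$, $|\mathbf t|\lesssim1$, and $|\vartheta-p^\top\mathbf t|\lesssim h^\alpha$ on all cells used. By (3.2) and (3.3),

$$
|\mathbb E\hat g-(\mathbb E\hat\Gamma)\mathbf t|\lesssim h^\alpha.
$$

At a single width, Proposition 3.2(a) bounds the variance of each entry of $\hat\Gamma$ and $\hat g$ by a multiple of

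$$
\eta_\rho^2/|\mathcal Y|\asymp r^8\rho^{d-6}/(Th^d).
$$

For $d\ge6$ this bound is nondecreasing in $\rho$, so averaging gains the factor $1/n$ by part (b).

If $\|\hat\Gamma-\mathbb E\hat\Gamma\|$ is below a small constant, the estimation error is $O(|\hat g-\hat\Gamma\mathbf t|)$, whose second moment satisfies (4.1). Otherwise the error is bounded, and Chebyshev's inequality bounds the probability of this case by a multiple of the last term in (4.1). ∎

For $\rho\asymp r$ and $h\gtrsim r$, the variance term is of order $v(h)/T$. For $h\ll r$ the method forces $\rho\lesssim h$. In dimensions $d\le3$ the bound then loses the factor $(r/h)^{4-d}$, so a different construction is needed.

## 5. Estimation below the resolution level

We now use the single cell at $y=0$ and a bandwidth $h\le\rho$. In cell coordinates the bandwidth is $\delta=h/\rho\le1$ and the unknown is $a=\vartheta(\rho\,\cdot)$.

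Choose $z_0,\dots,z_d\in C_c^\infty(2D)$ such that

$$
z_0(x)=|x|^2/2,\qquad z_i(x)=x_i\quad(1\le i\le d),\qquad x\in\bar D.
$$

Write $\hat G_i,\hat f_i,u_i$ for the corresponding objects of Section 3. Solutions close to polynomials of low degree are a known device in deterministic coefficient identification; see Bal and Uhlmann (2013).

By (3.2), the statistic $\sum_i\hat f_i(\varphi_i)$ has mean $\int a\sum_i\nabla u_i\cdot\nabla\varphi_i$. We therefore look for test functions $\varphi_i$ such that $\sum_i\nabla u_i\cdot\nabla\varphi_i$ acts like a kernel of bandwidth $\delta$.

We first solve this problem with $z_i$ in place of $u_i$. Take a smooth $b_0$, compactly supported in $\{|x|<1/2\}$, with $\int b_0=-1/d$. Then $b=x\cdot\nabla b_0$ has integral one. The Bogovskiĭ operator $B=(B_1,\dots,B_d)$ associated with $b$ has the following properties [Costabel and McIntosh (2010), Section 3]:

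- $\nabla\cdot B\varphi=\varphi-b\int\varphi$.
- $B\varphi$ is supported in the convex hull of $\operatorname{supp}\varphi\cup\{|x|\le1/2\}$.
- $B$ is a pseudodifferential operator of order $-1$. On functions supported in $\bar D$, it gains one derivative in the Sobolev scale $H^t(\mathbb R^d)$ and in the Besov scale $B^t_{1,\infty}(\mathbb R^d)$.

For $d=1$, $B\varphi$ is simply the antiderivative of $\varphi-b\int\varphi$. Setting $B_0\varphi=b_0\int\varphi$, we obtain

$$
\sum_{i=0}^d\nabla z_i\cdot\nabla B_i\varphi=\varphi\qquad\text{if }\operatorname{supp}\varphi\subset\bar D.\tag{5.1}
$$

Next we need a smoothing operator that keeps supports inside $D$. Let $k\in C_c^\infty((-\frac12,0)^d)$ satisfy $\int k=1$ and $\int x^\beta k=0$ for $0<|\beta|<\alpha$. Put $k_\delta=\delta^{-d}k(\cdot/\delta)$. For $\omega\in\{\pm1\}^d$ let $k_\delta^\omega(x)=k_\delta(\omega_1x_1,\dots,\omega_dx_d)$. Choose a smooth partition of unity $(\chi_\omega)$ on $\bar D$ with $\chi_\omega$ supported in $\{x:\omega_ix_i>-1/4\text{ for all }i\}$. Define

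$$
Q_0\varphi=\sum_\omega k_\delta^\omega*(\chi_\omega\varphi),\qquad Q=2Q_0-Q_0^2.
$$

Both operators map distributions supported in $\bar D$ into $C_c^\infty(D)$. The passage from $Q_0$ to $Q$ is the twicing of Tukey (1977). Here it prevents a logarithmic loss from the singular integrals $\nabla B_i$.

Section A.5 shows that $\hat G_i$ and $\hat f_i$ have versions as random distributions. We correct for the difference between $u_i$ and $z_i$ by the observable operator

$$
\hat K\varphi=Q\Big(\sum_{i=0}^d(\hat G_i-\nabla z_i)\cdot\nabla B_i\varphi\Big)
$$

and put

$$
\tilde\vartheta_\rho=\sum_{l=0}^\infty\ \sum_{i=0}^d\hat f_i\big(B_i(-\hat K)^lk_\delta\big).\tag{5.2}
$$

The estimator $\hat\vartheta_\rho$ is $\tilde\vartheta_\rho$ truncated to $[-2R,2R]$. Set it to zero if the series diverges.

**Proposition 5.1.** *Let $c_*$ be sufficiently small, $h\le\rho\le\rho_0r$ and $\sigma=\eta_\rho\delta^{-1-d/2}$. Then*

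$$
\big\|\hat\vartheta_\rho-\vartheta(0)-L_\rho\big\|_{L^2(\mathbb P)}\lesssim h^\alpha+(1+\sigma)\sigma^2\delta^{-3s}.
$$

*Here $L_\rho$ is the centred version of a statistic $\sum_i(\hat G_i(F_i)+\hat f_i(\varphi_i))$ with deterministic arguments satisfying $\|F_i\|_{H^1}+\|\varphi_i\|\lesssim\delta^{-1-d/2}$. In particular,*

$$
\operatorname{Var}L_\rho\lesssim\sigma^2=\frac{r^8\rho^{d-4}}{Th^{d+2}}.\tag{5.3}
$$

The proof is in Section A.5.

## 6. Optimality

For the lower bound we perturb $1/\vartheta$ rather than $\vartheta$. Fix a smooth function $g_0$, supported in the unit ball, with $g_0(0)=1$ and $\int g_0=0$. The following bound on the Hellinger distance $H$ is proved in Section A.6.

**Proposition 6.1.** *Let $d\le5$, $h\le h_0$ and $c\in\mathbb R$. If $\vartheta_0,\vartheta_1\in\Theta$ satisfy $1/\vartheta_0-1/\vartheta_1=ch^\alpha g_0(\cdot/h)$, then*

$$
H^2(\mathbb P_{\vartheta_0},\mathbb P_{\vartheta_1})\lesssim c^2\,Th^{2\alpha}/v(h).
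$$

We can now state and prove the main result.

**Theorem 6.2.** *Let $\alpha>0$ and $R>1$. For $d\le5$, uniformly in $T\ge1$ and $\varepsilon\in(0,1]$,*

$$
\inf_{\hat\vartheta}\sup_{\vartheta\in\Theta}\Big(\mathbb E_\vartheta\big(\hat\vartheta-\vartheta(0)\big)^2\Big)^{1/2}\asymp\psi(T,\varepsilon),
$$

*where the infimum runs over all estimators in $\mathcal E(T,\varepsilon)$ and $\psi$ is given by (1.2). For $d\ge6$ the left-hand side is zero.*

*Proof.* **Lower bound.** Take $h=h_0h_*$, $\vartheta_0=1$ and $\vartheta_1=(1-ch^\alpha g_0(\cdot/h))^{-1}$. For small $c>0$ we have $\vartheta_1\in\Theta$ and $\vartheta_1(0)-\vartheta_0(0)\ge ch^\alpha$. Since $v$ decreases, Proposition 6.1 and (2.2) give $H^2\lesssim c^2$. Choose $c$ so that $H\le1$ and apply Le Cam's two-point bound [Tsybakov (2009), Theorem 2.2].

**Upper bound for $d\le5$.** Put $h=h_*$. If $h>h_0$, a constant estimator suffices. If $\rho_0r\le h\le h_0$, use Proposition 4.1 with $n=1$ and $\rho=c_0\rho_0r$. Its variance term is of order $r^{d+2}/(Th^d)\asymp v(h)/T=h^{2\alpha}$.

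If $h<\rho_0r$, use Proposition 5.1 as follows.

- For $d\le3$, take $\rho=\rho_0r$.
- For $d=5$, take $\rho=h$.
- For $d=4$, average $\hat\vartheta_\rho$ over all widths $\rho=2^{-i}\rho_0r\ge h$, $i\ge0$. Their number is of order $\log(er/h)$.

By (5.3), and by Proposition 3.2(b) when $d=4$, the linear term has variance $O(v(h)/T)=O(h^{2\alpha})$. In each case $\sigma^2\lesssim h^{2\alpha}\log(e/h)$. Since $\delta\ge h$ and $3s\le3\alpha/4$, the remainders are $O(h^\alpha)$.

**The case $d\ge6$.** In Proposition 4.1 let first $n\to\infty$, with $h$ and $\rho$ fixed, and then let $h\to0$. ∎

## 7. Discussion

For $d\le3$ the rates have a simple reading. At scales above $\sqrt\varepsilon$ they are those of regression with $T\varepsilon^{-(d+2)/2}$ observations. At finer scales they are those of an inverse problem with degree of ill-posedness one. Fine structure remains estimable because it modulates the gradient of the well-observed, slowly varying part of the solution. The estimator (5.2) reads off this modulation.

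Formula (5.3) explains the role of the dimension. The factor $\rho^{d-4}$ favours the widest admissible instruments for $d\le3$ and the narrowest for $d=5$. For $d=4$ all widths between $h$ and $\sqrt\varepsilon$ are equally useful, which produces the logarithm. The factor $\rho^{d-6}$ in (4.1) makes dimension six critical in the same way.

The choice of $1/\vartheta$ in the lower bound matters for $d=1$. There the flux $\vartheta u'$ of an eigenfunction is Lipschitz even when $\vartheta$ is very rough. This supplies the cancellation needed for $\alpha\le1/2$. It reflects the fact that the effective diffusivity in one dimension is a harmonic mean.

Our result concerns rates at interior points, and the estimators are tuned with knowledge of $\alpha$ and $R$. We do not obtain sharp constants, adaptation, or an asymptotic equivalence of the kind proved by Reiß (2011) for the volatility.

## 8. Applications

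Consider first a fixed time horizon and $d\le3$. As $\varepsilon\to0$, the minimax rate is

$$
\varepsilon^{(d+2)\alpha/(4\alpha+2d)}\quad\text{for }\alpha\ge1,\qquad\qquad \varepsilon^{(d+4)\alpha/(4\alpha+2d+4)}\quad\text{for }\alpha<1.
$$

The second rate is faster than $\varepsilon^{\alpha/2}$, the oscillation of $\vartheta$ over one cell of width $\sqrt\varepsilon$.

For a fixed noise level and $T\to\infty$, the minimax rates are

$$
T^{-\alpha/(2\alpha+d+2)}\ \ (d\le3),\qquad (T\log T)^{-\alpha/(2\alpha+6)}\ \ (d=4),\qquad T^{-\alpha/(2\alpha+6)}\ \ (d=5).
$$

For $d=1$ the exponent is the one found by Gobet, Hoffmann and Reiß (2004) for the diffusion coefficient of a scalar diffusion sampled at low frequency.

The result also extends to integrated loss.

**Corollary 8.1.** *Let $d\le5$, and let $\Lambda'$ be a nonempty open set with closure in $\Lambda$. Then*

$$
\inf_{\hat\vartheta}\sup_{\vartheta\in\Theta}\mathbb E_\vartheta\|\hat\vartheta-\vartheta\|_{L^2(\Lambda')}^2\asymp\psi(T,\varepsilon)^2.
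$$

*Proof.* All constants above are uniform over the points of $\Lambda'$, so the upper bound follows by integration.

For the lower bound, let $h$ be a small multiple of $h_*$. Place a number of order $h^{-d}$ of disjoint balls of radius $2h$ in $\Lambda'$, with centres $x_i$. Put

$$
1/\vartheta_\omega=1-ch^\alpha\sum_i\omega_i\,g_0((\cdot-x_i)/h),\qquad \omega_i\in\{0,1\}.
$$

For small $c$ these functions lie in $\Theta$. By Proposition 6.1, applied at $x_i$, changing one $\omega_i$ changes the law by at most one in Hellinger distance. It changes $\vartheta_\omega$ on the $i$th ball by a squared $L^2$-distance of order $h^{2\alpha+d}$. Assouad's lemma [Tsybakov (2009), Theorem 2.12] gives a lower bound of order $h^{2\alpha}$. ∎

**Corollary 8.2.** *For $d\ge6$, the laws $\mathbb P_\vartheta$ and $\mathbb P_{\vartheta'}$ are mutually singular whenever $\vartheta,\vartheta'\in\Theta$ differ somewhere in $\Lambda$.*

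*Proof.* Theorem 6.2, applied at such a point, provides tests with arbitrarily small error probabilities. ∎

## Appendix

### A.1. Gaussian quadratic forms and the Hellinger distance

Let $U,U'$ be centred, jointly Gaussian vectors of equal length, with covariance matrices $\Sigma,\Sigma'$ and cross-covariance $C$. Wick's formula gives $\operatorname{Var}(U\cdot U')=\operatorname{tr}(\Sigma\Sigma')+\operatorname{tr}(C^2)$. The Cauchy–Schwarz inequality gives $C^\top C\le\|\Sigma\|\Sigma'$. Hence

$$
\operatorname{Var}(U\cdot U')\le2\|\Sigma\|\operatorname{tr}\Sigma'.\tag{A.1}
$$

For polynomials of degree two in Gaussian variables, every $L^n$-norm is bounded by a constant $C_n$ times the $L^2$-norm [Janson (1997), Theorem 5.10].

Let $C_0,C_1$ be bounded and boundedly invertible covariance operators, and put $\Sigma=C_0^{-1/2}C_1C_0^{-1/2}$. Inequality (A.4) of Reiß (2011) states that the centred cylindrical Gaussian laws satisfy $H^2\le2\|\Sigma-I\|_{\rm HS}^2$. Now

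$$
\Delta^2:=\|C_0^{-1/2}(C_1-C_0)C_1^{-1/2}\|_{\rm HS}^2=\operatorname{tr}(\Sigma+\Sigma^{-1}-2I).
$$

If $\Delta\le1$, then $\|\Sigma\|\le3$ and so $\|\Sigma-I\|_{\rm HS}^2\le3\Delta^2$. Since $H^2\le2$ in any case,

$$
H^2\le6\Delta^2.\tag{A.2}
$$

On an eigenspace of $A$ with eigenvalue $\lambda$, the operator $S$ acts as $S_\lambda w(t)=\int_0^te^{-\lambda(t-t')}w(t')\,dt'$ on $L^2([0,T])$. These operators commute, and direct calculation gives

$$
\|S_\lambda\|\le\frac1\lambda,\qquad \|S_\lambda\|_{\rm HS}^2\le\frac T{2\lambda},\qquad S_\mu-S_\lambda=(\lambda-\mu)S_\lambda S_\mu.\tag{A.3}
$$

### A.2. Proof of Lemma 2.2

Nash's bound for uniformly elliptic Dirichlet operators reads $\|P_t\|_{L^2\to L^\infty}\lesssim t^{-d/4}$ [Davies (1989), Section 2.4]. The spectral theorem gives $\|AP_{t/2}\|\lesssim1/t$. Thus $w=P_tf$ satisfies

$$
\|w\|_\infty+t\|Aw\|_\infty\lesssim t^{-d/4}\|f\|.
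$$

We apply the interior Schauder estimate for equations in divergence form with $C^\gamma$ coefficients [Gilbarg and Trudinger (2001), Section 8.11]. On a ball of radius $\ell'\le1$ whose double lies in $\Lambda$, it states that

$$
\ell'\sup|\nabla w|+(\ell')^{1+\gamma}[\nabla w]_{C^\gamma}\lesssim\|w\|_\infty+(\ell')^2\|Aw\|_\infty.
$$

Take balls centred in $\mathbb B$, with $\ell'$ a small multiple of $\ell$. For $|x-x'|\ge\ell'$, the Hölder quotient is controlled by the bound on the gradient. ∎

### A.3. Proof of Proposition 3.1

For $t'<t$, the $t'$-derivative of the operator in (2.1) is $\frac12(P_{t-t'}+P_{t+t'})$. Define

$$
\bar u=\frac1J\sum_{j=0}^{J-1}\iint\tfrac12\Psi(t)\Phi(t')\big(P_{\tau(t-t')}+P_{\tau(2j+t+t')}\big)z_{[y]}\,dt'\,dt.\tag{A.4}
$$

For $\varphi\in L^2(\Lambda)$, integration by parts in $t'$ gives

$$
\frac1{J\tau^2}\sum_j\mathbb E\big[U_{j,y}\,Y(\Psi_j\otimes\varphi)\big]=\langle\bar u,\varphi\rangle.
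$$

If $\Psi_j$ is replaced by $\Psi_j'$, a further integration by parts in $t$ gives $\langle A\bar u,\varphi\rangle$. With $u=\bar u(y+\rho\,\cdot)$, a change of variables proves (3.2).

For (3.3), put $w_t=(P_{\rho^2t}z_{[y]})(y+\rho\,\cdot)$. Since $\|z_{[y]}\|\lesssim\rho^{d/2}$, Lemma 2.2 gives

$$
\|\nabla w_t\|_{C^\gamma(3\bar D)}\le C_\kappa t^{-d/4},\qquad t\ge\kappa/3.\tag{A.5}
$$

Split $u=u^{(1)}+u^{(2)}$ according to the two semigroup terms in (A.4). By (A.5), $\|\nabla u^{(2)}\|_{C^\gamma(\bar D)}\le C'_\kappa J^{-1/4}$. This tends to zero as $\rho\to0$, uniformly in $T\ge1$. The other part is $u^{(1)}=\int w_t\,\mu(t)\,dt$, where $\mu$ is a bounded probability density on $[\kappa/3,\kappa]$ that depends only on $\kappa$.

Fix $\kappa$ and take any sequence of triples $(\rho,y,\vartheta)$ with $\rho\to0$. Along a subsequence, $a=\vartheta(y+\rho\,\cdot)$ converges locally uniformly to a constant $a_0\in[1/R,R]$.

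The function $w$ solves $\partial_tw=\nabla\cdot(a\nabla w)$, $w_0=z$, on the domain $(\Lambda-y)/\rho$, and these domains eventually contain every compact set. Extend $w$ by zero. The energy identity bounds it in $L^2([0,1];H^1(\mathbb R^d))$. Every weak limit solves the heat equation on $\mathbb R^d$ with coefficient $a_0$ and initial value $z$, and therefore equals $e^{a_0t\Delta}z$.

By (A.5), $s<\gamma$ and the Arzelà–Ascoli theorem, along the subsequence

$$
\nabla u^{(1)}\to\int\nabla e^{a_0t\Delta}z\ \mu(t)\,dt\qquad\text{in }C^s(\bar D).
$$

As $z$ is smooth, this limit is within $C\kappa$ of $\nabla z$, with $C$ independent of $\kappa$ and $a_0$. Hence

$$
\limsup_{\rho\to0}\ \sup_{y,T,\vartheta}\|\nabla u-\nabla z\|_{C^s(\bar D)}\le C\kappa,
$$

which proves (3.3). ∎

### A.4. Proof of Proposition 3.2

Put $q=(r/\rho)^4\ge1$, so that $\varepsilon^2/\tau^2\asymp q$ and $q^2/J\asymp\eta_\rho^2$. Split $Y$ into the signal $W(S^*\cdot)$ and the error $\varepsilon V$.

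If $w$ is Lipschitz in time and vanishes at $T$, then $S_\lambda^*w'=-w+\lambda S_\lambda^*w$. By (A.3),

$$
\|S^*\partial_tw\|\le2\|w\|.
$$

Apply this to linear combinations of the functions $\Phi_j\otimes z_{[y]}$, which have disjoint supports. It follows that the covariance matrix of the signal part of $(U_{j,y})_{j,y}$ has norm $O(\tau\rho^d)$. For the error part, the norm is $O(\varepsilon^2\rho^d/\tau)=O(q\tau\rho^d)$.

In the same way, the signal and error parts of $\rho^2Y(\Psi_j'\otimes\varphi_{[y]})$ have variances

$$
O(\tau^3\rho^d\|\varphi\|^2)\qquad\text{and}\qquad O(q\tau^3\rho^d\|\varphi\|^2).
$$

Next, $(\nabla\cdot F)_{[y]}=\rho\,\nabla\cdot(F_{[y]})$, and ellipticity gives $\|A^{-1/2}\nabla\cdot(F_{[y]})\|^2\le R\|F_{[y]}\|^2$. By (2.1), the signal and error parts of $Y(\Psi_j\otimes(\nabla\cdot F)_{[y]})$ have variances

$$
O(\tau^3\rho^d\|F\|^2)\qquad\text{and}\qquad O(q\tau^3\rho^d\|\nabla\cdot F\|^2).
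$$

Expand $Z_\rho$ into four bilinear terms and apply (A.1) to each. The term containing the error twice has variance at most a multiple of

$$
\frac{q\tau\rho^d\cdot Jq\tau^3\rho^d}{(J\tau^2\rho^d)^2}\sum_y\big(\|F^y\|_{H^1}^2+\|\varphi^y\|^2\big)\asymp\sigma_\rho^2.
$$

The other three terms have variance $O(\sigma_\rho^2/q)$. This proves (a).

For (b), note that $\sum_\rho q^{-1/2}=\sum_\rho(\rho/r)^2\lesssim1$. The terms containing the signal, summed over all widths, therefore have standard deviation $O(\max_\rho\sigma_\rho)$.

The pure error terms at different widths are uncorrelated. Indeed, they are sums of products $V(w_1)V(w_2)$, where $w_1$ and $w_2$ live in the two halves of one time block. A shorter block meets at most one of these halves. So one of $V(w_1),V(w_2)$ is independent of the other three Gaussian factors in the covariance, which therefore vanishes. ∎

### A.5. Proof of Proposition 5.1

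We use the norm of $B^s_{1,\infty}(\mathbb R^d)$ in the form

$$
|\varphi|_s=\|\varphi\|_{L^1}+\sup_{x\ne0}|x|^{-s}\|\varphi(\cdot+x)-\varphi\|_{L^1}.
$$

Put $m=2d+1$, and let $\mathcal X$ be the completion of $C_c^\infty(D)$ under

$$
\|\varphi\|_{\mathcal X}=\sum_{|\beta|\le m}\delta^{|\beta|}|\partial^\beta\varphi|_s.
$$

**Step 1: deterministic bounds.** Scaling, the mapping properties of $B$, and differentiation of the kernels in $Q$ give, uniformly in $\delta\le1$,

$$
\|k_\delta\|_{\mathcal X}\lesssim\delta^{-s},\qquad \|B_i\varphi\|_{\mathcal X}+\|\nabla B_i\varphi\|_{\mathcal X}\lesssim\|\varphi\|_{\mathcal X},
$$

$$
\|Q\varphi\|_{\mathcal X}\lesssim|\varphi|_s,\qquad \|Q\varphi\|+\delta\|\nabla Q\varphi\|\lesssim\|\varphi\|.
$$

Define

$$
E\varphi=\sum_i(\nabla u_i-\nabla z_i)\cdot\nabla B_i\varphi,\qquad K=QE.
$$

For $\varphi$ supported in $\bar D$ we have $|f\varphi|_s\lesssim\|f\|_{C^s(\bar D)}|\varphi|_s$. Hence (3.3) gives $|E\varphi|_s\lesssim c_*|\varphi|_s$ and $\|E\varphi\|\lesssim c_*\|\varphi\|$. Fix $c_*$ so small that $K$ has norm at most $1/4$ on both $\mathcal X$ and $L^2(D)$.

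The function $\varphi^\circ=(I+K)^{-1}k_\delta=k_\delta-QE\varphi^\circ$ then lies in $C_c^\infty(D)$ and satisfies

$$
\|\varphi^\circ\|_{\mathcal X}\lesssim\delta^{-s},\qquad \|\varphi^\circ\|+\delta\|\nabla\varphi^\circ\|\lesssim\delta^{-d/2}.\tag{A.6}
$$

Taylor's formula gives $|\langle a,k_\delta\rangle-\vartheta(0)|\lesssim h^\alpha$ and $\sup_{\bar D}|a-Q_0^*a|\lesssim h^\alpha$. Moreover, $\|(I-Q_0)\varphi\|_{L^1}\lesssim\delta^s|\varphi|_s$ for $\varphi$ supported in $\bar D$. Since $I-Q=(I-Q_0)^2$, we obtain

$$
|\langle a,(I-Q)\varphi\rangle|=|\langle a-Q_0^*a,(I-Q_0)\varphi\rangle|\lesssim h^\alpha\delta^s|\varphi|_s.\tag{A.7}
$$

**Step 2: a uniform bound on the noise.** Let $\xi_i=\hat G_i-\mathbb E\hat G_i$ and $\zeta_i=\hat f_i-\mathbb E\hat f_i$. Let $\xi$ stand for any $\zeta_i$ or any coordinate of a $\xi_i$.

Cover $\bar D$ by the $O(\delta^{-d})$ cubes $x_\nu+\delta D$, $x_\nu\in\delta\mathbb Z^d$, that meet it. They lie in $3D$. By Proposition 3.2(a), the functional

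$$
F\mapsto\delta^{-d}\xi\big(F((\cdot-x_\nu)/\delta)\big),\qquad F\in H_0^1(D),
$$

has variance $O(\sigma^2\|F\|_{H^1}^2)$.

The embedding $H_0^{d+1}(D)\subset H_0^1(D)$ is Hilbert–Schmidt. Expanding in an orthonormal basis of $H_0^{d+1}(D)$, we obtain a version of this functional that is continuous on $H_0^{d+1}(D)$. By the moment equivalence of Section A.1 and Minkowski's inequality, its norm is $O(\sigma)$ in every $L^n(\mathbb P)$.

Let $\Xi$ be the maximum of these norms over all cubes and all choices of $\xi$. Then $\|\Xi\|_{L^n(\mathbb P)}\lesssim\sigma\delta^{-d/n}$ for each fixed $n$. Taking $n\ge\max(8,2d/s)$ gives

$$
\|\Xi\|_{L^8(\mathbb P)}^2\lesssim\sigma^2\delta^{-s}.\tag{A.8}
$$

Now use a smooth partition of unity at scale $\delta$, subordinate to the cubes, and the embedding $W^{m,1}(D)\subset H^{d+1}(D)$. This defines $\xi$ as a random distribution satisfying

$$
|\xi(F)|\lesssim\Xi\sum_{|\beta|\le m}\delta^{|\beta|}\|\partial^\beta F\|_{L^1}\qquad\text{for all }F\in C_c^\infty(D).\tag{A.9}
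$$

We have $(\hat K-K)\varphi=Q(\sum_i\xi_i\cdot\nabla B_i\varphi)$. Apply (A.9) to the test functions $(\partial^\beta k_\delta^\omega)(x-\cdot)\,\chi_\omega\nabla B_i\varphi$ and integrate over $x$. Since $Q=(2I-Q_0)Q_0$, this yields

$$
\delta^{|\beta|}\|\partial^\beta(\hat K-K)\varphi\|_{L^1}\lesssim\Xi\|\varphi\|_{\mathcal X},\qquad|\beta|\le m+1.
$$

Together with $|f|_s\lesssim\delta^{-s}(\|f\|_{L^1}+\delta\|\nabla f\|_{L^1})$, this shows

$$
\|\hat K-K\|_{\mathcal X\to\mathcal X}\lesssim\delta^{-s}\Xi,\qquad |\mathcal L(\varphi)|\lesssim\Xi\|\varphi\|_{\mathcal X},\tag{A.10}
$$

where

$$
\mathcal L(\varphi):=\sum_i\zeta_i(B_i\varphi)-\langle a,(\hat K-K)\varphi\rangle=\sum_i\Big(\zeta_i(B_i\varphi)-\xi_i\big((Q^*a)\nabla B_i\varphi\big)\Big).
$$

**Step 3: the linear term.** Put $L_\rho=\mathcal L(\varphi^\circ)$. This has the asserted form, with

$$
\varphi_i=B_i\varphi^\circ,\qquad F_i=-(Q^*a)\nabla B_i\varphi^\circ.
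$$

On $\bar D$ we have $|Q^*a|+\delta|\nabla Q^*a|\lesssim1$. Hence (A.6) and the Sobolev bounds for $B$ give $\|F_i\|_{H^1}+\|\varphi_i\|\lesssim\delta^{-1-d/2}$. By Proposition 3.2(a) and the moment equivalence, $\|L_\rho\|_{L^4(\mathbb P)}\lesssim\sigma$.

**Step 4: the remainder.** Let $\Omega_0=\{\delta^{-s}\Xi\le c\}$, with $c$ so small that $\|\hat K-K\|_{\mathcal X\to\mathcal X}\le1/4$ on $\Omega_0$. On this event the Neumann series for $\hat\varphi=(I+\hat K)^{-1}k_\delta$ converges in $\mathcal X$. By the resolvent identity,

$$
\|\hat\varphi\|_{\mathcal X}\lesssim\delta^{-s},\qquad \|\hat\varphi-\varphi^\circ\|_{\mathcal X}\lesssim\delta^{-2s}\Xi.
$$

Using (3.2), (5.1) and $\hat\varphi=k_\delta-QE\hat\varphi-(\hat K-K)\hat\varphi$, we find

$$
\begin{aligned}
\tilde\vartheta_\rho&=\langle a,\hat\varphi+E\hat\varphi\rangle+\sum_i\zeta_i(B_i\hat\varphi)\\
&=\langle a,k_\delta\rangle+\langle a,(I-Q)E\hat\varphi\rangle+L_\rho+\mathcal L(\hat\varphi-\varphi^\circ).
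\end{aligned}
$$

The first term is $\vartheta(0)+O(h^\alpha)$. The second is $O(h^\alpha)$ by (A.7). The last is $O(\delta^{-2s}\Xi^2)$ by (A.10).

Write $\tilde\vartheta_\rho=\vartheta(0)+L_\rho+e$. Truncation changes this value by at most

$$
|L_\rho+e|\,\mathbf 1\{|L_\rho+e|>R\}\lesssim|e|+L_\rho^2.
$$

Outside $\Omega_0$ the estimator is bounded and $1\lesssim\delta^{-2s}\Xi^2$. Thus, on the whole sample space,

$$
|\hat\vartheta_\rho-\vartheta(0)-L_\rho|\lesssim h^\alpha+L_\rho^2+(1+|L_\rho|)\,\delta^{-2s}\Xi^2.
$$

Take $L^2(\mathbb P)$-norms and apply Hölder's inequality and (A.8). ∎

### A.6. Proof of Proposition 6.1

Put $g=ch^\alpha g_0(\cdot/h)$. Let $(\lambda_k,e_k)$ and $(\mu_l,f_l)$ be orthonormal eigensystems of $A_{\vartheta_0}$ and $A_{\vartheta_1}$. By Poincaré's inequality, all eigenvalues are bounded below by a positive constant. Define

$$
b_{kl}:=(\mu_l-\lambda_k)\langle e_k,f_l\rangle=\int(\vartheta_1-\vartheta_0)\nabla e_k\cdot\nabla f_l=\int g\,(\vartheta_0\nabla e_k)\cdot(\vartheta_1\nabla f_l).
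$$

**Step 1: reduction to the numbers $b_{kl}$.** This step is in the spirit of Pasemann and Reiß (2025). The covariance operators of the observations are $C_i=S_{\vartheta_i}S_{\vartheta_i}^*+\varepsilon^2I$. Put $R_\lambda=(S_\lambda S_\lambda^*+\varepsilon^2I)^{-1/2}S_\lambda$. By (A.3), $\|R_\lambda\|^2\le(1+\varepsilon^2\lambda^2)^{-1}$ and

$$
S_\mu S_\mu^*-S_\lambda S_\lambda^*=(\lambda-\mu)\,S_\lambda(S_\mu+S_\lambda^*)S_\mu^*.
$$

Expand $C_0^{-1/2}(C_1-C_0)C_1^{-1/2}$ in the basis $(e_k)$ on the left and $(f_l)$ on the right. Its $(k,l)$ block is the operator

$$
-b_{kl}\,R_{\lambda_k}(S_{\mu_l}+S_{\lambda_k}^*)R_{\mu_l}^*
$$

on $L^2([0,T])$. Hence (A.2) and (A.3) give

$$
H^2\lesssim T\sum_{k,l}\frac{b_{kl}^2\,(\lambda_k^{-1}+\mu_l^{-1})}{(1+\varepsilon^2\lambda_k^2)(1+\varepsilon^2\mu_l^2)}.\tag{A.11}
$$

**Step 2: bounds on the fluxes.** Let $N\ge1$. A unit vector in the span of $\{e_k:\lambda_k\le N^2\}$ can be written as $P_{N^{-2}}f$ with $\|f\|\le3$. By Lemma 2.2 and duality, for $x\in\mathbb B$,

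$$
\sum_{\lambda_k\le N^2}e_k(x)^2\lesssim N^d,\qquad \sum_{\lambda_k\le N^2}|\vartheta_0\nabla e_k(x)|^2\lesssim N^{d+2},\tag{A.12}
$$

$$
\sum_{\lambda_k\le N^2}\big|(\vartheta_0\nabla e_k)(x)-(\vartheta_0\nabla e_k)(0)\big|^2\lesssim N^{d+2}(N|x|)^{2\gamma'},\tag{A.13}
$$

with $\gamma'=\gamma$. For $d=1$ we take $\gamma'=1$ instead, which is justified by $(\vartheta_0e_k')'=-\lambda_ke_k$ and the first bound in (A.12). Then $d+2\gamma'>2$ in every dimension. The same bounds hold for $(\mu_l,f_l)$.

**Step 3: dyadic blocks.** For $N=2,4,8,\dots$, say that an eigenvalue has level $N$ if it lies in $(N^2/4,N^2]$. Eigenvalues at most one have level one.

Let $\Sigma_{M,N}$ be the sum of $b_{kl}^2$ over $\lambda_k$ of level $M$ and $\mu_l$ of level $N$. By symmetry it suffices to treat $M\le N$.

The vector fields $\mu_l^{-1/2}\vartheta_1^{1/2}\nabla f_l$ are orthonormal. Bessel's inequality and (A.12) give

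$$
\Sigma_{M,N}\lesssim N^2M^{d+2}\|g\|^2.
$$

Since $\int g=0$, we may also subtract from the product of the fluxes in $b_{kl}$ its value at zero. Minkowski's inequality, (A.12) and (A.13) then give

$$
\Sigma_{M,N}\lesssim(MN)^{d+2}(hN)^{2\gamma'}\|g\|_{L^1}^2.
$$

Combining the two bounds,

$$
\Sigma_{M,N}\lesssim c^2h^{2\alpha+d}M^{d+2}N^2\min(1,hN)^{d+2\gamma'}.
$$

Inserting this in (A.11) yields $H^2\lesssim c^2Th^{2\alpha+d}\,\mathcal S$, where, with sums over dyadic levels,

$$
\mathcal S=\sum_N\frac{N^2\min(1,hN)^{d+2\gamma'}}{(1+rN)^4}\sum_{M\le N}\frac{M^d}{(1+rM)^4}.
$$

**Step 4: summation.** For $N\le1/r$ the inner sum is $O(N^d)$. For $N>1/r$ it is bounded by a multiple of

$$
r^{-d}\ \ (d\le3),\qquad r^{-4}\log(erN)\ \ (d=4),\qquad r^{-4}N\ \ (d=5).
$$

If $h\ge r$, bound the minimum by one to obtain $\mathcal S\lesssim r^{-d-2}$.

If $h<r$, the resulting bounds on the outer summands grow geometrically up to $N\asymp1/h$, because $d+2\gamma'>2$. They decay geometrically afterwards, because $d\le5$. So $\mathcal S$ is bounded by a multiple of

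$$
r^{-d-4}h^2\ \ (d\le3),\qquad r^{-8}h^2\log(er/h)\ \ (d=4),\qquad r^{-8}h\ \ (d=5).
$$

In all cases $\mathcal S\lesssim h^{-d}/v(h)$, which proves the proposition. ∎
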